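\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\ML}{\mathcal{ML}}
\newcommand{\Diff}{\mathrm{Diff}_0}

\begin{document}

\title[Extendibility of a map induced by Bers isomorphism]
{A simple proof of the extendibility of a map induced by Bers isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $S$ be a closed Riemann surface of genus at least two, let $\dot S$ be $S$ with one point removed, and let $U$ be the upper half-plane. The Bers isomorphism induces a homeomorphism $\varphi\circ r:T(S)\times U\to T(\dot S)$. Miyachi and Nogi proved that it extends continuously, with values in the Bers compactification, to the points of $T(S)\times\partial U$ whose second coordinate fills $S$.

We give a simpler proof. The geometry of the curve complex and the universal Cannon--Thurston map are replaced by an elementary observation on the order in which a geodesic ray from the puncture meets two disjoint curves.
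\end{abstract}

\maketitle

\section{Introduction}

\subsection{Teichm\"uller space}
Let $S=U/G$ be a closed Riemann surface of genus $g\geq 2$, where $G$ is a Fuchsian group acting on the upper half-plane $U$, and let $\pi:U\to S$ be the projection. Fix $z_0\in U$, and put $\hat z_0=\pi(z_0)$ and $\dot S=S\setminus\{\hat z_0\}$. Each of $S$ and $\dot S$ carries its own complete hyperbolic metric.

We write $T(S)$ and $T(\dot S)$ for the Teichm\"uller spaces. A point is written either as the class $[X,f]$ of a marked Riemann surface or as the class $[\mu]$ of a Beltrami coefficient. For $p\in T(S)$, let $h_p:S\to S_p$ be the Teichm\"uller map, so that $p=[S_p,h_p]$.

\subsection{Bers fiber space}
Lift a Beltrami coefficient $\mu$ on $S$ to $U$, extend it by zero to the lower half-plane, and let $w^\mu$ be the solution of the Beltrami equation fixing $0,1,\infty$. The domain $U_p=w^\mu(U)$ depends only on $p=[\mu]$. The \emph{Bers fiber space} is
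$$
F(S)=\{(p,\zeta)\mid p\in T(S),\ \zeta\in U_p\}.
$$
Its points are those of the form $([\mu],w^\mu(z_0))$, and the \emph{Bers isomorphism} $\varphi:F(S)\to T(\dot S)$ sends such a point to the class of $\mu|_{\dot S}$ (\cite{bers}, Theorem 9). Let $\tilde h_p:U\to U_p$ be the lift of $h_p$ having the boundary values of $w^\mu$. As in \cite{mn}, we use the homeomorphism
$$
r:T(S)\times U\to F(S),\qquad r(p,z)=(p,\tilde h_p(z)).
$$

Let $\Diff(S)$ be the group of diffeomorphisms of $S$ isotopic to the identity. Each $f\in\Diff(S)$ has a unique lift $\tilde f$ commuting with $G$, and $\tilde f$ extends to $\partial U$ as the identity. Every $z\in U$ equals $\tilde f(z_0)$ for some $f$. Taking for $\mu$ the Beltrami coefficient of $h_p\circ f$, we get
\begin{equation}\label{eq:marking}
\varphi\circ r(p,z)=[\,S_p\setminus\{h_p(\pi(z))\},\ h_p\circ f\,]
\qquad\text{if }\tilde f(z_0)=z.
\end{equation}

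\subsection{The Bers embedding}
We identify $T(\dot S)$ with its image under the Bers embedding, a bounded domain in a finite-dimensional space of quadratic differentials. Its closure $\overline{T(\dot S)}$ is compact. Each $q\in\overline{T(\dot S)}$ determines a marked Kleinian group $\Gamma_q$ and a marked hyperbolic manifold $N_q=\mathbb H^3/\Gamma_q$. If $q\in T(\dot S)$, then $\Gamma_q$ is the quasifuchsian group uniformizing $(q,\overline q_0)$, where $\overline q_0$ is the mirror image of $\dot S$.

\subsection{Main theorem}
By a theorem of Zhang \cite{zhang}, $\varphi$ has no continuous extension to the whole closure of $F(S)$. Miyachi and Nogi \cite{mn} found a set of boundary points at which $\varphi\circ r$ does extend. A point of $\partial U$ \emph{fills} $S$ if every geodesic ray ending there projects to a path meeting every simple closed geodesic of $S$. Let $\mathbb A$ be the set of these points.

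\medskip
\noindent{\bf Theorem \ref{main}} (Miyachi and Nogi).
{\it The map $\varphi\circ r$ extends to a continuous map $T(S)\times(U\cup\mathbb A)\to\overline{T(\dot S)}$.}
\medskip

The outline of the proof is that of \cite{mn}. Suppose $(p_m,z_m)\to(p_\infty,z_\infty)$ with $z_\infty\in\mathbb A$, and let $q_m=\varphi\circ r(p_m,z_m)$. A fixed simple closed geodesic $\alpha$ of $S$ gives, by \eqref{eq:marking}, curves $\gamma_m$ on $\dot S$ of bounded length in $N_{q_m}$. The main task is to prove the following, where $\ell$ is length on $\dot S$.

\medskip
\noindent{\bf Lemma \ref{key}.}
{\it There is a filling lamination $\lambda$ on $\dot S$, independent of the sequence $z_m\to z_\infty$, which is the support of every accumulation point of $\gamma_m/\ell(\gamma_m)$.}
\medskip

In \cite{mn} this is deduced from the universal Cannon--Thurston map of Leininger, Mj and Schleimer \cite{lms}, the hyperbolicity of the curve complex due to Masur and Minsky \cite{mm}, and Klarreich's description of its boundary \cite{klarreich}. We use none of these results. Instead we take a simple geodesic ray from the puncture which avoids $\gamma_m$, and pass to a limit ray $\rho$. Sliding a curve over the puncture along $\rho$ does not increase its intersection number with anything disjoint from $\rho$. This one inequality shows both that the limit lamination fills and that it is unique.

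The passage from Lemma \ref{key} to the theorem is the same as in \cite{mn}. It still relies on two general theorems on Kleinian surface groups, the continuity of length and the ending lamination theorem, which we state in \S 2.

The curves $\gamma_m$ are vertices of a tree found by Kent, Leininger and Schleimer \cite{kls}; we prove the little that we need about it in \S 3. Surgery at the first intersection with an arc is familiar from Hatcher's work \cite{hatcher}, and the relation between simple rays and pairs of pants at a cusp is studied by McShane \cite{mcshane} and by Bowditch and Sakuma \cite{bs}. Closest to our argument is the work of Kahn and Park \cite{kp}. They start with a minimal foliation having an infinite leaf issuing from the puncture, direct the tree by decreasing intersection number, and show that infinite directed paths converge to the foliation. Here we start with a point of $\mathbb A$, and have to produce the lamination.

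\section{Laminations and Kleinian surface groups}

\subsection{Laminations and rays}
We recall some standard facts; see \cite{ceg} and \cite{thurston}. Let $\ML(\dot S)$ be the space of compactly supported measured geodesic laminations on $\dot S$, and let $|\nu|$ denote the support of $\nu$. The length $\ell$ and the intersection number $i$ are continuous on $\ML(\dot S)$, and the set $\{\ell=1\}$ is compact. Two geodesics \emph{cross} if they meet transversely. A compact minimal lamination is \emph{filling} if it crosses every simple closed geodesic.
\begin{itemize}
\item[(L1)] If $\lambda$ is filling, then every nonzero $\nu\in\ML(\dot S)$ which does not cross $\lambda$ has support $\lambda$.
\end{itemize}

Fix a horocycle bounding a neighborhood of the cusp that is disjoint from all compact geodesic laminations. From now on a \emph{ray} in $\dot S$ is a unit speed geodesic $\rho:\mathbb R\to\dot S$ which comes out of the cusp and first meets this horocycle at time $0$. The rays form a circle. Since self-crossing is an open condition, the simple rays form a compact set. The structure theorem for geodesic laminations (\cite{ceg}, Theorem I.4.2.8) gives the following.
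\begin{itemize}
\item[(L2)] As $t\to+\infty$, a simple ray $\rho$ either goes back into the cusp, in which case we call it a \emph{loop}, or spirals onto a compact minimal lamination $\omega(\rho)$ disjoint from $\rho$.
\end{itemize}

\subsection{Length and end invariants}
Let $AH(\dot S)$ be the space of hyperbolic $3$-manifolds marked by a homotopy equivalence from $\dot S$, with parabolic holonomy around the puncture, in the algebraic topology. By Bers \cite{bers1}, the map $q\mapsto N_q$ from $\overline{T(\dot S)}$ to $AH(\dot S)$ is continuous and injective, and the bottom end invariant of $N_q$ is always $\overline q_0$. For $q\in T(\dot S)$ and a closed curve $\gamma$, Bers' inequality $\ell_{N_q}(\gamma)\leq 2\ell_q(\gamma)$ compares the geodesic lengths of $\gamma$ in $N_q$ and on the surface $q$.

\begin{thm}[Brock \cite{brock}, Theorem 2]\label{length}
The length of simple closed curves extends to a continuous function $\underline\ell:AH(\dot S)\times\ML(\dot S)\to[0,\infty)$, homogeneous in the second variable. If $|\nu|$ is minimal and $\underline\ell(N,\nu)=0$, then $|\nu|$ is not realized by a pleated surface in $N$.
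\end{thm}

By Thurston \cite{thurston} and Bonahon \cite{bonahon}, a filling lamination which is not realized in $N$ is one of the two end invariants of $N$; see also \cite{bbcm}, \S 2.2.

\begin{thm}[Minsky \cite{minsky}; Brock, Canary and Minsky \cite{bcm}]\label{elt}
A point of $AH(\dot S)$ is determined by its top and bottom end invariants.
\end{thm}

\section{Kent, Leininger and Schleimer's tree}

\subsection{Definition of $\alpha(R)$}
Fix a simple closed geodesic $\alpha$ of $S$. We call the components of $U\setminus\pi^{-1}(\alpha)$ \emph{regions}. They are the vertices of a tree, in which two regions are adjacent if they share a boundary line.

Given a region $R$, choose $f\in\Diff(S)$ with $\tilde f(z_0)\in R$, and let $\alpha(R)$ be the closed geodesic of $\dot S$ isotopic to $f^{-1}(\alpha)$. This does not depend on $f$. Indeed, $\tilde f(z_0)$ can be moved to any point of $R$ by an isotopy supported in $S\setminus\alpha$. And if $\tilde f_1(z_0)=\tilde f_2(z_0)$, then $f_1^{-1}f_2$ acts trivially on $\pi_1(S,\hat z_0)$, so it is isotopic to the identity relative to $\hat z_0$ (see \cite{fm}).

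Let $H$ be a half-plane of $U$ bounded by a lift of $\alpha$, and let $c\subset\dot S$ be a simple closed curve isotopic to $\alpha$ in $S$. One lift of $c$ to $U$ has the same endpoints as $\partial H$. Denote by $H[c]$ the side of this lift having the same arc at infinity as $H$. For $c=f^{-1}(\alpha)$ we have $H[c]=\tilde f^{-1}(H)$, and during an isotopy of $c$ in $\dot S$ no lift passes over $z_0$. Hence
\begin{equation}\label{eq:side}
z_0\in H[\alpha(R)]\quad\Longleftrightarrow\quad R\subset H.
\end{equation}
In particular, \emph{distinct regions give distinct curves}.

If $R$ and $R'$ are adjacent, choose $f$ with $\tilde f(z_0)$ on their common boundary line. The preimage under $f$ of an annular neighborhood of $\alpha$ is an annulus containing $\hat z_0$, whose boundary curves represent $\alpha(R)$ and $\alpha(R')$. So these two geodesics are disjoint and bound a pair of pants $P(R,R')$ whose third end is the cusp.

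\subsection{The path to a filling point}
Fix $z_\infty\in\mathbb A$ and a geodesic ray in $U$ from a point of some region $R_0$ to $z_\infty$. Let $b$ be any simple closed geodesic of $S$. No subray lies in a lift of $b$, because some simple closed geodesic is disjoint from $b$. Since every subray meets $\pi^{-1}(b)$, the ray crosses infinitely many lifts of $b$. These lifts are disjoint and locally finite, so they cut off nested half-planes whose closures form a neighborhood basis of $z_\infty$ in $\overline U=U\cup\partial U$.

For $b=\alpha$, denote these half-planes by $H_1\supset H_2\supset\cdots$. Let $R_0,R_1,R_2,\dots$ be the successive regions along the ray, so that $\partial H_k$ separates $R_{k-1}$ from $R_k\subset H_k$. Put $\alpha_k=\alpha(R_k)$.

\begin{lem}\label{growth}
For every simple closed geodesic $\beta$ of $\dot S$, we have $i(\alpha_k,\beta)\to\infty$.
\end{lem}

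\begin{proof}
The curve $\beta$ is essential in $S$, and its lifts to $U$ stay a bounded distance from the lifts of its geodesic representative $b$ in $S$. Hence some lift $\tilde\beta$ cuts off a neighborhood $B$ of $z_\infty$ in $\overline U$ with $z_0\notin B$. The stabilizer of $\tilde\beta$ in $G$ is generated by a hyperbolic element which does not fix $z_\infty$. So we can choose $n$ such that $\overline{H_n}$ lies in the interior of $B$ and is disjoint from its images under the nontrivial elements of this stabilizer.

Let $n\leq j\leq k$. By \eqref{eq:side}, $H_j[\alpha_k]$ contains $z_0$, so it is not contained in $B$, although its arc at infinity is. Therefore its boundary line meets $\tilde\beta$ at some point $y_j$. Suppose $\tau(y_j)=y_{j'}$ with $\tau\in G$. As $\beta$ and $\alpha_k$ are simple, $\tau$ preserves $\tilde\beta$ and maps $\partial H_j$ to $\partial H_{j'}$. By the choice of $n$, we get $\tau=\mathrm{id}$ and $j=j'$. Thus the geodesics $\alpha_k$ and $\beta$, which are distinct for large $k$, have at least $k-n+1$ common points.
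\end{proof}

\subsection{First meeting times}
For a simple ray $\rho$ in $\dot S$ and a region $R$, let $t_\rho(R)$ be the first time at which $\rho$ meets $\alpha(R)$, or $\infty$ if it never does. Adjacent regions give disjoint curves, so their times are different unless both are infinite.

\begin{lem}\label{first}
Let $R$ and $R'$ be adjacent regions with $t_\rho(R)<t_\rho(R')$.
\begin{itemize}
\item[(1)] Every neighbor $R''\neq R'$ of $R$ satisfies $t_\rho(R'')<t_\rho(R)$.
\item[(2)] If $\xi\in\ML(\dot S)$ is disjoint from $\rho$, then $i(\alpha(R'),\xi)\leq i(\alpha(R),\xi)$.
\end{itemize}
\end{lem}

\begin{proof}
The part $\sigma$ of $\rho$ up to time $t_\rho(R)$ is a simple arc in $P(R,R')$ from the cusp to $\alpha(R)$. Cutting $P(R,R')$ along $\sigma$ leaves an annulus. Hence $\alpha(R')$ is homotopic to the curve obtained by sliding $\alpha(R)$ along $\sigma$ over the puncture.

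This curve depends only on $R$ and $\rho$. If a neighbor $R''$ has $t_\rho(R'')>t_\rho(R)$, the same argument gives $\alpha(R'')=\alpha(R')$, and so $R''=R'$. This proves (1).

The curve is homotopic to a closed path which runs once around $\alpha(R)$, along $\sigma$ to the fixed horocycle, around the horocycle, and back along $\sigma$. Only the first of these four pieces meets $\xi$. This proves (2).
\end{proof}

\section{Main Theorem}

\begin{thm}\label{main}
The map $\varphi\circ r$ extends to a continuous map
$$
T(S)\times(U\cup\mathbb A)\to\overline{T(\dot S)}.
$$
\end{thm}

\begin{proof}
Put $D=T(S)\times(U\setminus\pi^{-1}(\alpha))$. Let $(p_m,z_m)\in D$ converge to a point $(p_\infty,z_\infty)$ of $T(S)\times\mathbb A$, and put $q_m=\varphi\circ r(p_m,z_m)$. Let $Q_m$ be the region containing $z_m$, and put $\gamma_m=\alpha(Q_m)$. We keep the notation of \S 3.2 for the point $z_\infty$.

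\begin{lem}\label{key}
There is a filling lamination $\lambda$ on $\dot S$, independent of the sequence $z_m\to z_\infty$, which is the support of every accumulation point of $\gamma_m/\ell(\gamma_m)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{key}]
Fix an accumulation point $\nu_0$ of $\alpha_k/\ell(\alpha_k)$, and let $\lambda=|\nu_0|$. This choice does not involve the sequence $z_m$. Suppose that $\gamma_m/\ell(\gamma_m)\to\nu$ along a subsequence. We must show that $|\nu|$ is filling and equal to $\lambda$.

Choose a simple ray $\rho_m$ disjoint from $\gamma_m$, for instance the simple loop inside $P(Q_m,Q')$ for a neighbor $Q'$ of $Q_m$. After passing to a further subsequence, $\rho_m$ converges to a simple ray $\rho$. It is disjoint from $|\nu|$, since a crossing would force $\rho_m$ to cross $\gamma_m$ for large $m$.

\smallskip
\emph{Step 1. We have $t_\rho(R_k)<t_\rho(R_{k+1})$ for all $k$.}

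Suppose that $t_\rho(R_{k+1})<t_\rho(R_k)$. This is an open condition on the ray, so it holds for $\rho_m$ when $m$ is large. For large $m$ we also have $z_m\in H_{k+1}$, so the path in the tree from $R_k$ to $Q_m$ begins with $R_k,R_{k+1}$. By Lemma \ref{first} (1), $t_{\rho_m}$ decreases strictly along this whole path. This is absurd, since $t_{\rho_m}(Q_m)=\infty$.

So $t_\rho(R_k)$ is nondecreasing, and it remains to see that it is finite. Otherwise $\rho\subset P(R_k,R_{k+1})$ for all large $k$. If $\rho$ is a loop, these pairs of pants all coincide, each being isotopic to a regular neighborhood of $\rho$ and the cusp. If not, the minimal lamination $\omega(\rho)$ lies in each of them, and so is a boundary curve of each. Both cases contradict the fact that the $\alpha_k$ are distinct.

Step 1 and Lemma \ref{first} (2) give, for all $k$,
\begin{equation}\label{eq:bound}
i(\alpha_k,\xi)\leq i(\alpha_0,\xi)
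\qquad\text{whenever $\xi\in\ML(\dot S)$ is disjoint from $\rho$.}
\end{equation}

\smallskip
\emph{Step 2. The lamination $|\nu|$ is filling.}

By \eqref{eq:bound} and Lemma \ref{growth}, $\rho$ crosses every simple closed geodesic of $\dot S$. Crossings of geodesics cannot be removed by homotopy, so $\rho$ meets every simple closed curve of $\dot S$ which is essential in $S$. In particular $\rho$ is not a loop, since a simple loop misses the two essential curves bounding its regular neighborhood. Thus $\omega(\rho)$ is defined.

Suppose that a simple closed geodesic $\beta$ of $\dot S$ does not cross $\omega(\rho)$. Then $\rho\cap\beta$ is finite, so it lies in an initial arc of $\rho$. By (L2), this arc together with $\hat z_0$ has a thin disk neighborhood in $S$ which meets $\rho$ only in a slightly longer initial arc. Inside this disk, push the strands of $\beta$ along $\rho$ and over $\hat z_0$. The result is a simple closed curve which misses $\rho$ and is isotopic to $\beta$ in $S$, a contradiction.

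Hence $\omega(\rho)$ is filling. As $\nu$ does not cross $\rho$, it does not cross $\omega(\rho)$, and (L1) gives $|\nu|=\omega(\rho)$.

\smallskip
\emph{Step 3. We have $|\nu|=\lambda$.}

Since the $\alpha_k$ are distinct, $\ell(\alpha_k)\to\infty$. Divide \eqref{eq:bound}, with $\xi=\nu$, by $\ell(\alpha_k)$ and pass to the limit. We obtain $i(\nu_0,\nu)=0$, and so $|\nu_0|=|\nu|$ by Step 2 and (L1).
\end{proof}

We continue the proof of the theorem by bounding the length of $\gamma_m$. Fix a collar of $\alpha$ in $S$ whose two halves are open annuli of modulus $M$. One of the halves misses $\pi(z_m)$, and its core is homotopic to $\alpha$ in $S\setminus\{\pi(z_m)\}$. Since $p_m$ converges, the maps $h_{p_m}$ are $K$-quasiconformal for a single $K$. By \eqref{eq:marking}, $\gamma_m$ is therefore represented on the surface $q_m$ by the core of an annulus of modulus at least $M/K$. The Schwarz lemma and Bers' inequality give
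\begin{equation}\label{eq:length}
\ell_{N_{q_m}}(\gamma_m)\leq 2\ell_{q_m}(\gamma_m)\leq 2\pi K/M.
\end{equation}
On the other hand $\ell(\gamma_m)\to\infty$, because each region contains only finitely many $z_m$ and distinct regions give distinct curves.

Let $q$ be any accumulation point of $q_m$ in $\overline{T(\dot S)}$. Pass to a subsequence with $q_m\to q$ and $\gamma_m/\ell(\gamma_m)\to\nu$. Then $|\nu|=\lambda$ by Lemma \ref{key}, and $\underline\ell(N_q,\nu)=0$ by \eqref{eq:length} and Theorem \ref{length}. So the filling lamination $\lambda$ is not realized in $N_q$, and the end invariants of $N_q$ are $(\lambda,\overline q_0)$. By Theorem \ref{elt}, they determine $N_q$, and hence $q$. Since $\overline{T(\dot S)}$ is compact, $q_m$ converges to a point which depends only on $z_\infty$.

Thus the restriction of $\varphi\circ r$ to the dense subset $D$ has a limit at every point of $T(S)\times(U\cup\mathbb A)$. On $T(S)\times U$ this limit is the value of the continuous map $\varphi\circ r$. Finally, if a map from a dense subset of a metric space to a metric space has a limit at every point, then these limits form a continuous map. This is the required extension.
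\end{proof}

\end{document}
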